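\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\br}{\boldsymbol{\rho}}

\begin{document}

\title{A Counting Proof of the Optimal Costs\\ in Active Hypothesis Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A decision maker chooses among sensing actions in order to identify one of $M$ hypotheses, paying one unit per sample and a penalty $L$ for an error. Naghshvar and Javidi determined the leading term of the optimal cost, as $L\to\infty$, for non-sequential non-adaptive, sequential non-adaptive, and sequential adaptive policies.

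This paper gives a short, self-contained proof of their three theorems, with remainders that are uniform in the prior. Both sequential upper bounds come from counting the steps at which each hypothesis is the most likely one. A single tangent-line inequality bounds every count. No exploration phase, restart, concentration inequality, or overshoot estimate is needed. An example shows that the sequential non-adaptive formula is a statement about time-invariant action rules and fails for general schedules.
\end{abstract}

\section{Introduction}

In active hypothesis testing, which goes back to Chernoff~\cite{Chernoff59}, the decision maker selects the experiment that produces each sample. The data may be used to decide when to stop (\emph{sequentiality}) and which experiment to run next (\emph{adaptivity}). Naghshvar and Javidi~\cite{NJ} measured the value of these two freedoms by computing the optimal Bayes cost in three classes of policies.

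The delicate part is achievability for sequential adaptive policies. The natural policy runs the experiment best suited to the \emph{leader}, that is, the currently most likely hypothesis. When the leader is wrong, this experiment may fail to separate the truth from some of its rivals. The usual remedies are to exclude this by assumption or to add exploration.

The proof below rests on the observation that no remedy is needed. The experiment of a wrong leader always separates \emph{that leader} from the truth. While a wrong hypothesis leads, the square root of its odds against the truth is at least one and contracts in expectation. Being a nonnegative supermartingale, it can do so only a bounded expected number of times. The same reasoning, with a small exponent in place of $1/2$, counts the steps at which the truth leads and produces the main term.

Section~\ref{sec:setup} sets up the problem and reviews earlier proofs. Section~\ref{sec:main} states the theorems, and Section~\ref{sec:cons} draws their consequences. Section~\ref{sec:binary} contains a binary example, and Section~\ref{sec:disc} concludes. The proofs are in the Appendix.

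\underline{Notations}: Logarithms are natural, and $[x]^+=\max\{x,0\}$. The set of distributions on $\A$ is $\Lambda(\A)$, and $D(\cdot\|\cdot)$ is the Kullback--Leibler divergence. Throughout, $L$ is large. Unless stated otherwise, constants in $O(\cdot)$ depend only on the observation kernels, and in particular not on the prior.

\section{Problem Setup}\label{sec:setup}

\subsection{Problem Formulation}

The true hypothesis $\theta\in\{1,\dots,M\}$, $M\ge2$, has prior $\br$ with all $\rho_i>0$. At time $n=0,1,\dots$ the decision maker either stops or picks an action $A(n)$ from a set $\A$ of size $K<\infty$. Given the past, $\theta=i$ and $A(n)=a$, the observation $Z(n)$ has a known density $q_i^a$. Let $\F_n$ be the history, including private randomization, just before $A(n)$ is drawn. Write $P_i$ and $\E_i$ for probability and expectation given $\theta=i$.

A policy with stopping time $\tau$ and $\F_\tau$-measurable declaration $d$ has cost
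\[
\E[\tau]+L\,\Pe,\qquad \Pe:=P(d\ne\theta).
\]
Only policies of finite cost matter, so in lower bounds we assume $\E_i[\tau]<\infty$ for every $i$.

\subsection{Types of Policies}\label{sec:types}

Let $V_{NN}(\br)$, $V_{SN}(\br)$, $V_{SA}(\br)$ and $V_{NA}(\br)$ be the infimum of the cost over the following classes.
\begin{itemize}
\item \emph{Non-sequential non-adaptive:} the sample size and the action sequence are chosen, possibly at random, before sampling.
\item \emph{Sequential non-adaptive:} each action is drawn independently of the past from one rule $\bl\in\Lambda(\A)$, and $\tau$ is arbitrary.
\item \emph{Sequential adaptive:} there is no restriction.
\item \emph{Non-sequential adaptive:} $\tau$ is a constant, and the actions are arbitrary.
\end{itemize}
The second class is the one treated in the proof of \cite[Theorem~2]{NJ}. The informal definition in \cite{NJ} also allows $\bl$ to vary with time. Section~\ref{sec:binary} shows that the theorem is false under that wider reading.

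\subsection{Information State}

Let $\br(n)$ be the posterior given $\F_n$, and put
\[
Y_{ij}(n):=\frac{\rho_j(n)}{\rho_i(n)},\qquad h_{ij}^a(s):=\int (q_i^a)^{1-s}(q_j^a)^s\le 1\quad(0\le s\le1).
\]
By Bayes' rule, each step multiplies $Y_{ij}$ by $q_j^{A(n)}(Z(n))/q_i^{A(n)}(Z(n))$. Hence, if $A(n)$ has conditional law $\bl$ given $\F_n$, then
\begin{equation}\label{eq:step}
\E_i\big[Y_{ij}(n+1)^s\mid\F_n\big]=Y_{ij}(n)^s\sum_a\lambda_a h_{ij}^a(s).
\end{equation}
In particular, $Y_{ij}^s$ is a $P_i$-supermartingale under every policy.

\subsection{Overview of the Results and Literature Survey}

Chernoff~\cite{Chernoff59} assumed that every action separates every pair of hypotheses, and bounded the tail of the last time at which the leader is wrong. Later treatments commonly modify the test; see Table~\ref{tbl}. The shortest earlier argument that we know under the present assumptions is that of Peng and Cheng~\cite[Sec.~2]{PC}. It gives the optimal sample size at one prescribed hypothesis up to a square-root remainder. It uses a fixed block, a completion phase controlled by concentration, and a capped run with restart.

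\begin{table}[ht]
\centering
\caption{Devices Used for Sequential Adaptive Achievability}\label{tbl}
\begin{tabular}{ll}
\toprule
Work & Device\\
\midrule
Chernoff \cite{Chernoff59} & positivity of all divergences, tail bounds\\
Kiefer and Sacks \cite{KS} & preliminary estimation stage\\
Nitinawarat, Atia and Veeravalli \cite{NAV} & forced exploration at sparse times\\
Naghshvar and Javidi \cite{NJ,NJAoS} & exploration until a confidence level is reached\\
Peng and Cheng \cite{PC} & fixed block, completion phase, restart\\
This paper & unmodified test, Lemma~\ref{lem:count} applied twice\\
\bottomrule
\end{tabular}
\end{table}

Vaidhiyan and Sundaresan~\cite{VS} conjectured that Chernoff's unmodified test is asymptotically optimal without the positivity assumption. Cohen and Zhao~\cite{CZ} treated this question for anomaly detection. Vershinin, Cohen and Gurewitz~\cite{VCG}, whose standing assumptions do not include positivity, analyze a cost-aware form of the test. They also separate out the steps with a wrong leader, and they control these steps by summing tail probabilities.

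The ingredients of the present proof, and their origins, are as follows.
\begin{itemize}
\item The main simplification is Proposition~\ref{prop:upper}, which gives both sequential upper bounds at once. Its tool, Lemma~\ref{lem:count}, is an occupation-time form of the multiplicative drift theorem of Doerr, Johannsen and Winzen~\cite{DJW}. Contraction of fractional powers of likelihood ratios is used in \cite{Chernoff59,VS}, and sums of such powers guide the fixed-horizon strategies of Kartik, Nayyar and Mitra~\cite{KNM}. The idea that an estimate is tested by the control chosen for it is familiar from adaptive control~\cite{BV}.
\item Proposition~\ref{prop:lower} gives both sequential lower bounds. It is the standard change-of-measure argument, as in Kaufmann, Capp\'e and Garivier~\cite{KCG}. Here it is made linear in $\Pe$, so that it applies directly to the total cost and no maximal inequality is needed.
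\item The non-sequential theorem uses the classical tilting argument \cite{Chernoff52,SGB} and a deterministic schedule as in \cite{NAV}. We claim no new idea there.
\end{itemize}
No result of these papers is used without proof.

\section{Analytic Results}\label{sec:main}

\subsection{Assumptions and Basic Definitions}

The assumptions are those of \cite{NJ}.

\begin{assumption}\label{a1}
For each pair $i\ne j$, some action $a$ has $D(q_i^a\|q_j^a)>0$.
\end{assumption}

\begin{assumption}\label{a2}
For some $\xi<\infty$, we have $q_i^a(z)\le\xi\,q_j^a(z)$ for all $i,j,a,z$.
\end{assumption}

Define
\[
R(i,\bl):=\min_{j\ne i}\sum_a\lambda_aD(q_i^a\|q_j^a),\qquad
\hat D:=\max_{\bl}\min_{i\ne j}\max_{0\le s\le1}\Big(-\sum_a\lambda_a\log h_{ij}^a(s)\Big),
\]
and let $\bl_i^*$ maximize $R(i,\cdot)$. The constant $\hat D$ is that of \cite{NJ}, because $-\log h_{ij}^a(1-\alpha)$ is $1-\alpha$ times the R\'enyi divergence of order $\alpha$. By Assumption~\ref{a1}, the uniform rule $\bar{\bl}$ shows that $\hat D>0$ and that
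\[
r_0:=\min\Big\{1,\ \min_iR(i,\bar{\bl})\Big\}>0 .
\]
Finally, put
\[
\ell_i:=\Big[\log L-\max_{k\ne i}\log\frac{\rho_i}{\rho_k}\Big]^+,\qquad
u_i:=\Big[\log L-\min_{k\ne i}\log\frac{\rho_i}{\rho_k}\Big]^+ .
\]
Since $\ell_i\le u_i\le\log L+\log(1/\rho_i)$ and the entropy of $\br$ is at most $\log M$,
\begin{equation}\label{eq:size}
\sum_i\rho_i\ell_i\le\sum_i\rho_iu_i\le\log L+\log M .
\end{equation}

\subsection{Main Theorems}

Assumptions~\ref{a1} and~\ref{a2} are in force in all four statements.

\begin{theorem}[Non-sequential non-adaptive policy]\label{thm:NN}
\[
\frac{\log L-\max_{i,j}\log(\rho_i/\rho_j)}{\hat D}-O\big(\sqrt{\log L}\big)\le V_{NN}(\br)\le\frac{\log L}{\hat D}+O(1).
\]
\end{theorem}

The proof, in Appendix~\ref{app:NN}, compares the minimum of two densities with their weighted geometric mean.

\begin{theorem}[Sequential non-adaptive policy]\label{thm:SN}
Let $W(w):=\inf_{\bl}\sum_i\rho_iw_i/R(i,\bl)$, where the infimum is over rules with all $R(i,\bl)>0$. Then
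\[
W(\ell)-O\big((\log L)^{3/4}\big)\le V_{SN}(\br)\le W(u)+O\big((\log L)^{3/4}\big).
\]
\end{theorem}

\begin{theorem}[Sequential adaptive policy]\label{thm:SA}
\[
\sum_i\frac{\rho_i\ell_i}{R(i,\bl_i^*)}-O(1)\le V_{SA}(\br)\le\sum_i\frac{\rho_iu_i}{R(i,\bl_i^*)}+O\big(\sqrt{\log L}\big).
\]
\end{theorem}

These two theorems are proved together in Appendix~\ref{app:seq}. The policy assigns a rule $\bl_k$ to each hypothesis and always uses the rule of the leader. Equal rules give Theorem~\ref{thm:SN}, and $\bl_k=\bl_k^*$ gives Theorem~\ref{thm:SA}.

\begin{remark}
These statements imply Theorems~1--3 of \cite{NJ}, whose remainders are $o(\log L)$. For Theorem~\ref{thm:NN}, the upper bound in \cite{NJ} has an additional nonnegative term. For the other two, the positive parts in $\ell_i$ and $u_i$ are inactive for any fixed prior once $L$ is large. A bound that is uniform in the prior needs the positive part in $u_i$, since otherwise the upper bound tends to $-\infty$ as $\rho_i\to1$.
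\end{remark}

The remaining bound of \cite{NJ} is a by-product; see Appendix~\ref{app:NA}.

\begin{proposition}[Non-sequential adaptive policy]\label{prop:NA}
For each fixed prior, and with a remainder that depends on it,
\[
V_{NA}(\br)\ge\frac{\log L}{\min_iR(i,\bl_i^*)}-O(1).
\]
\end{proposition}

\section{Consequences of the Bounds}\label{sec:cons}

\subsection{Sequentiality and Adaptivity Gains}

Take the uniform prior. Let $\bar R(\bl)$ be the harmonic mean of the numbers $R(i,\bl)$, and let $\bar R^*$ be the harmonic mean of the numbers $R(i,\bl_i^*)$. Theorems~\ref{thm:NN}--\ref{thm:SA} give the following.

\begin{corollary}
As $L\to\infty$,
\[
\frac{V_{NN}-V_{SN}}{\log L}\to\frac1{\hat D}-\frac1{\max_{\bl}\bar R(\bl)}>0,\qquad
\frac{V_{SN}-V_{SA}}{\log L}\to\frac1{\max_{\bl}\bar R(\bl)}-\frac1{\bar R^*}\ge0 .
\]
\end{corollary}

\begin{proof}
Only the strict inequality needs an argument. Let $\hat{\bl}$ attain $\hat D$, and choose the pair $(i,j)$ that minimizes $\sum_a\hat\lambda_aD(q_i^a\|q_j^a)$. For this pair the inner maximum in the definition of $\hat D$ is positive, so it is attained at some $s<1$. Jensen's inequality gives $-\log h_{ij}^a(s)\le sD(q_i^a\|q_j^a)$. Therefore $0<\hat D\le s\min_kR(k,\hat{\bl})<\bar R(\hat{\bl})$.
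\end{proof}

\subsection{Chernoff's Test Without Exploration}

The proof also yields the statement conjectured in \cite{VS}.

\begin{corollary}\label{cor:chernoff}
Keep Assumption~\ref{a1}, and replace Assumption~\ref{a2} by finiteness of all $D(q_i^a\|q_j^a)$. For each fixed prior, Chernoff's test (the policy of Proposition~\ref{prop:upper} with $\bl_k=\bl_k^*$) satisfies $\Pe\le(M-1)/L$ and
\[
\limsup_{L\to\infty}\frac{\E_i[\tau]}{\log L}\le\frac1{R(i,\bl_i^*)}\quad\text{for every }i.
\]
\end{corollary}

The proof is at the end of Appendix~\ref{app:seq}.

\section{Special Case: Binary Hypothesis Testing}\label{sec:binary}

This example shows that Theorem~\ref{thm:SN} cannot be extended to time-varying schedules. Let $M=2$ with the uniform prior. Take Bernoulli laws $p,q$ with $D_1:=D(p\|q)>D_2:=D(q\|p)$; the parameters $1/2$ and $1/4$ will do. There are two actions, with $(q_1^a,q_2^a)=(p,q)$ and $(q_1^b,q_2^b)=(q,p)$. Since $R(1,\bl)+R(2,\bl)=D_1+D_2$, Theorem~\ref{thm:SN} gives $V_{SN}\sim2\log L/(D_1+D_2)$.

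Now fix $\delta>0$ and the following schedule. Use $a$ for $n_1=\lceil(1+\delta)\log L/D_1\rceil$ steps, then $b$ for $n_2=\lceil(1+\delta)(D_1-D_2)\log L/D_1^2\rceil$ steps, and then $a$ for $\lceil c\log L\rceil$ steps. Stop when the odds of one hypothesis reach $L$, or when the schedule ends, and declare the leader.

Early stops contribute at most $1/L$ to $\Pe$. By \eqref{eq:NNup} below, stops at the end contribute at most $1/L$ if the constant $c$ is large enough. Both $n_1D_1$ and $n_1D_2+n_2D_1$ are at least $(1+\delta)\log L$. So, by the weak law of large numbers, with probability tending to one the test stops by time $n_1$ under $P_1$ and by time $n_1+n_2$ under $P_2$. Since $\tau=O(\log L)$ always, the cost is at most
\[
n_1+\frac{n_2}2+o(\log L)=(1+\delta)\frac{3D_1-D_2}{2D_1^2}\log L+o(\log L).
\]
For small $\delta$ the coefficient is below $2/(D_1+D_2)$, because $4D_1^2-(3D_1-D_2)(D_1+D_2)=(D_1-D_2)^2>0$.

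\section{Discussion and Future Work}\label{sec:disc}

The sequential upper bounds never require the leader to settle on the truth. They need only the expected number of steps at which it is wrong, and this is why tail estimates and exploration can be dropped. We have not determined the optimal constant for sequential policies with time-varying schedules. As in \cite{NJ}, only a lower bound is given for non-sequential adaptive policies.

\appendix

\subsection{Theorem~\ref{thm:NN}, non-sequential non-adaptive policy}\label{app:NN}

Fix a sequence of $n$ actions in which $a$ occurs $n_a$ times. Let $p_i$ be the joint density of the observations under $P_i$, and put
\[
C_{ij}:=\max_{0\le s\le1}\Big(-\log\int p_i^{1-s}p_j^s\Big)=\max_{0\le s\le1}\Big(-\sum_an_a\log h_{ij}^a(s)\Big).
\]

\emph{Upper bound.} Since $\min\{x,y\}\le x^{1-s}y^s$, declaring the most likely hypothesis gives
\begin{equation}\label{eq:NNup}
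\Pe\le\sum_{i<j}\int\min\{\rho_ip_i,\rho_jp_j\}\le\sum_{i<j}e^{-C_{ij}}.
\end{equation}
Let $\hat{\bl}$ attain $\hat D$, and take $n_a=\lceil\hat\lambda_a\log L/\hat D\rceil$. Then every $C_{ij}\ge\log L$, so the cost is at most $\log L/\hat D+K+M^2$.

\emph{Lower bound.} After conditioning on the sample size and the action sequence, we may assume that both are fixed. We may also assume $n\le\log L/\hat D$. By the definition of $\hat D$, some pair has $C_{ij}\le n\hat D$.

The function $s\mapsto\int p_i^{1-s}p_j^s$ is smooth, convex, and equal to $1$ at both endpoints. It therefore has a minimizer $s\in(0,1)$. Let $Q$ be the product law with density $e^{C_{ij}}p_i^{1-s}p_j^s$, and let $S:=\log(p_j/p_i)$. The derivative vanishes at $s$, which says that $\E_QS=0$. Under $Q$, the variable $S$ is a sum of $n$ independent terms bounded by $\log\xi$ in absolute value. Hence $\E_Q|S|\le\sqrt n\log\xi$.

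Let $\rho_{\min}:=\min_k\rho_k$. The inequality $\min\{p_i,p_j\}\ge p_i^{1-s}p_j^se^{-|S|}$ and Jensen's inequality give, for any declaration,
\[
\Pe\ge\rho_{\min}\int\min\{p_i,p_j\}\ge\rho_{\min}e^{-C_{ij}}\,\E_Qe^{-|S|}\ge\rho_{\min}e^{-n\hat D-\sqrt n\log\xi}.
\]
Using $e^y\ge(y+1+\log\hat D)/\hat D$, we obtain
\[
n+L\,\Pe\ge\frac{\log(L\rho_{\min})-\sqrt n\log\xi+1+\log\hat D}{\hat D}.
\]
The bound follows, since $n=O(\log L)$ and $\log\rho_{\min}\ge-\max_{i,j}\log(\rho_i/\rho_j)-\log M$.\hfill$\square$

\subsection{Theorems~\ref{thm:SN} and~\ref{thm:SA}, sequential policies}\label{app:seq}

Let the leader $\hat\theta(n)$ be a maximizer of $\rho_k(n)$ over $k$, with ties broken in any way.

\begin{proposition}[Achievability]\label{prop:upper}
Let $0<r\le1$, and let the rules $\bl_1,\dots,\bl_M$ satisfy $R_k:=R(k,\bl_k)\ge r$. Draw $A(n)$ from $\bl_{\hat\theta(n)}$. Stop and declare the leader as soon as its posterior is at least $L$ times every other posterior. Then
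\[
\E[\tau]+L\,\Pe\le\sum_i\frac{\rho_iu_i}{R_i}+O\Big(\frac{\sqrt{\log L}}r\Big).
\]
\end{proposition}

\begin{proof}
Fix $i$ and work under $P_i$, letting the sampling continue after $\tau$. Write $\tau=\sum_k\tau_k$, where $\tau_k$ counts the events $B_n=\{n<\tau,\ \hat\theta(n)=k\}$ that occur. We bound each count by Lemma~\ref{lem:count} of Appendix~\ref{app:tech}. The contraction factors come from \eqref{eq:step} and Lemma~\ref{lem:h}.

\emph{Wrong leader, $k\ne i$.} Take $X_n=Y_{ik}(n)^{1/2}$. On $B_n$ we have $X_n\ge1$, and the action is drawn from $\bl_k$. Since $h_{ik}^a(1/2)=h_{ki}^a(1/2)$, we may take $\gamma=R_k/(4\sqrt\xi)$. Thus
\begin{equation}\label{eq:wrong}
\E_i[\tau_k]\le\frac{4\sqrt\xi}{R_k}\sqrt{\frac{\rho_k}{\rho_i}}.
\end{equation}

\emph{Correct leader, $k=i$.} For $0<s<1$, take $X_n=\sum_{j\ne i}(L\,Y_{ij}(n))^s$. On $B_n$ the test has not stopped, so some term exceeds $1$. The action is drawn from $\bl_i$, so every term contracts with $\gamma=s(1-s)\xi^{-s}R_i$. Since $X_0\le Me^{su_i}$,
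\begin{equation}\label{eq:right}
\E_i[\tau_i]\le\frac{1+\log M+su_i}{s(1-s)\xi^{-s}R_i}.
\end{equation}

Average over $i$, using $\sum_{i,k}\sqrt{\rho_i\rho_k}\le M$. At stopping, the posterior error probability is at most $(M-1)/L$. Therefore
\[
\E[\tau]+L\,\Pe\le\frac{\xi^s}{1-s}\Big(\sum_i\frac{\rho_iu_i}{R_i}+\frac{1+\log M}{sr}\Big)+\frac{4M\sqrt\xi}r+M .
\]
Take $s=(\log L)^{-1/2}$, and use \eqref{eq:size} and $\xi^s/(1-s)=1+O(s)$.
\end{proof}

Let $N_a$ be the number of times that action $a$ is used before $\tau$.

\begin{proposition}[Converse]\label{prop:lower}
Let $0<r\le1$. Suppose that a policy and numbers $R_i\ge r$ satisfy
\begin{equation}\label{eq:rate}
\min_{j\ne i}\sum_a\E_i[N_a]\,D(q_i^a\|q_j^a)\le R_i\,\E_i[\tau]\quad\text{for all }i.
\end{equation}
Then
\[
\E[\tau]+L\,\Pe\ge\sum_i\frac{\rho_i\ell_i}{R_i}-\frac{M+\log(M/r)}r .
\]
\end{proposition}

\begin{proof}
Fix $i$, and let $j$ attain the minimum in \eqref{eq:rate}. The increments of $\log Y_{ij}$ are bounded and $\E_i[\tau]<\infty$. Optional stopping therefore gives
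\[
\E_i[-\log Y_{ij}(\tau)]=\log\frac{\rho_i}{\rho_j}+\sum_a\E_i[N_a]\,D(q_i^a\|q_j^a).
\]
For $T>0$, let $c=T$ on $\{d=i\}$ and $c=1$ elsewhere. We have $-\log Y\ge\log c-cY$. Also $\rho_i\E_i[c\,Y_{ij}(\tau)]=\rho_j\E_j[c]$, since both sides equal $\E[c\,\rho_j(\tau)]$. Hence, using $\log T\le T$,
\begin{align*}
\rho_i\E_i[-\log Y_{ij}(\tau)]
&\ge\rho_i\log T-P(\theta=i,d\ne i)\log T-T\,P(\theta=j,d=i)-1\\
&\ge\rho_i\log T-T\,\Pe-1 .
\end{align*}
Combining the two displays with \eqref{eq:rate} yields
\begin{equation}\label{eq:key}
\rho_iR_i\,\E_i[\tau]+T\,\Pe+1\ge\rho_i\Big(\log T-\max_{k\ne i}\log\frac{\rho_i}{\rho_k}\Big).
\end{equation}
Take $T=Lr/M$. The left side is nonnegative, so the right side may be replaced by $\rho_i\ell_i-\rho_i\log(M/r)$. Divide by $R_i$, sum over $i$, and use $T\sum_i1/R_i\le L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SA}]
Every policy satisfies \eqref{eq:rate} with $R_i=R(i,\bl_i^*)$, because the nonnegative numbers $\E_i[N_a]$ sum to $\E_i[\tau]$. Apply the two propositions with $\bl_i=\bl_i^*$ and $r=r_0$.
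\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SN}]
To keep the remainders uniform, we mix in the uniform rule. Put $\varepsilon=(\log L)^{-1/4}$ and, for any $\bl$, let $\bl'=(1-\varepsilon)\bl+\varepsilon\bar{\bl}$. Then
\[
R(i,\bl')\ge(1-\varepsilon)R(i,\bl)+\varepsilon r_0 .
\]
Apply Proposition~\ref{prop:upper} with every rule equal to $\bl'$ and $r=\varepsilon r_0$. This policy is non-adaptive, and taking the infimum over $\bl$ gives
\[
V_{SN}(\br)\le\frac{W(u)}{1-\varepsilon}+O\Big(\frac{\sqrt{\log L}}\varepsilon\Big).
\]
Conversely, a policy that draws its actions from $\bl$ has $\E_i[N_a]=\lambda_a\E_i[\tau]$. It therefore satisfies \eqref{eq:rate} with $R_i=R(i,\bl')/(1-\varepsilon)\ge\varepsilon r_0$. Proposition~\ref{prop:lower} gives
\[
V_{SN}(\br)\ge(1-\varepsilon)W(\ell)-O\Big(\frac1\varepsilon\log\frac1\varepsilon\Big).
\]
Finally, $W(\ell)\le W(u)\le(\log L+\log M)/r_0$ by \eqref{eq:size}. All the errors are thus $O((\log L)^{3/4})$.
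\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chernoff}]
Finite divergences make the laws under each action mutually absolutely continuous, so \eqref{eq:step} still holds. In \eqref{eq:wrong} and \eqref{eq:right}, Assumption~\ref{a2} served only to estimate $\gamma$. For a wrong leader, use instead $\gamma=\sum_a\lambda^*_{k,a}(1-h_{ik}^a(1/2))$. This is positive because $R(k,\bl_k^*)>0$, so $\E_i[\tau_k]$ is bounded in $L$.

For the correct leader, use $\gamma_s=\min_{j\ne i}\sum_a\lambda^*_{i,a}(1-h_{ij}^a(s))>0$. This gives $\E_i[\tau_i]\le(1+\log M+su_i)/\gamma_s$. As $s$ decreases from $1$ to $0$, the function $(1-y^s)/s$ increases from $1-y$ to $-\log y$. Monotone convergence thus gives $\gamma_s/s\to R(i,\bl_i^*)$. Let $L\to\infty$ and then $s\to0$.
\end{proof}

\subsection{Proposition~\ref{prop:NA}, non-sequential adaptive policy}\label{app:NA}

Let $\tau=n$. In \eqref{eq:key}, take $R_i=R(i,\bl_i^*)$ and $T=L\rho_iR_i$, and divide by $\rho_iR_i$. This gives
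\[
n+L\,\Pe\ge\frac1{R_i}\Big(\log L-\max_{k\ne i}\log\frac{\rho_i}{\rho_k}+\log(\rho_iR_i)-\frac1{\rho_i}\Big).
\]
Choose $i$ with the smallest $R_i$.\hfill$\square$

\subsection{Technical Background}\label{app:tech}

\begin{lemma}\label{lem:h}
For $0<s<1$, we have $1-h_{ij}^a(s)\ge s(1-s)\xi^{-s}D(q_i^a\|q_j^a)$.
\end{lemma}

\begin{proof}
For $y\ge1/\xi$,
\[
1-y^s+s(y-1)\ge s(1-s)\xi^{-s}(y-1-\log y).
\]
Indeed, both sides vanish at $y=1$ together with their first derivatives, and their second derivatives are $s(1-s)y^{s-2}\ge s(1-s)\xi^{-s}y^{-2}$. Put $y=q_j^a/q_i^a$ and integrate against $q_i^a$.
\end{proof}

\begin{lemma}[Counting lemma]\label{lem:count}
Let $(X_n)$ be a nonnegative supermartingale with constant $X_0$, and let $\gamma>0$. Let $B_n\in\F_n$ be events on which $X_n\ge1$ and $\E[X_{n+1}\mid\F_n]\le(1-\gamma)X_n$. Then
\[
\sum_{n\ge0}P(B_n)\le\frac{\min\{X_0,\ 1+[\log X_0]^+\}}\gamma .
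\]
\end{lemma}

\begin{proof}
Let $f(x)=x$ for $0\le x\le1$ and $f(x)=1+\log x$ for $x\ge1$, so that the numerator above is $f(X_0)$. This function is nonnegative and concave, with $0<f'\le1$. By concavity,
\[
f(X_{n+1})\le f(X_n)+f'(X_n)(X_{n+1}-X_n).
\]
Given $\F_n$, the last term has nonpositive mean. On $B_n$ that mean is at most $-\gamma$, since there $f'(X_n)=1/X_n$. Hence $\gamma P(B_n)\le\E f(X_n)-\E f(X_{n+1})$. Sum over $n$.
\end{proof}

\end{document}
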